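\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,d}
\newcommand{\F}{\mathcal F}
\newcommand{\sd}{\mathbin{\triangle}}

\title[Rotationally symmetric fractional minimal surfaces]
{A short construction of rotationally symmetric fractional minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Gambicchia, Novaga and Talluri: for all
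$n\ge2$ and $s\in(0,1)$ there is an $s$-minimal surface in $\R^n$ made of
infinitely many concentric spheres. Among radial sets contained in a large ball,
we maximize the fractional perimeter minus the number of boundary spheres.
Deleting a shell shows that consecutive spheres cannot be too close, and
inserting one shows that they cannot be too far apart. These two bounds allow us
to pass to the limit, and they also show that the $i$-th radius of the resulting
surface is comparable to $i^{(1-s)/(n-s)}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The study of nonlocal minimal surfaces began with the work of Caffarelli,
Roquejoffre and Savin \cite{CRS} on minimizers of the fractional perimeter. The
corresponding Euler--Lagrange equation, $H_s=0$, is quite rigid. It has no
bounded smooth solutions, since by \cite{CFSW,CFMN} a bounded smooth set of
constant fractional mean curvature is a ball. Moreover, Cozzi and Thompson
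\cite{CT} show that a smooth solution lying in a half-space must be flat. Known
non-flat solutions include the catenoid (for $s$ near $1$) and the Lawson cones
of D\'avila, del Pino and Wei \cite{DPW}, and the helicoids considered in
\cite{CDP}.

Concentric spheres were used by Cesaroni and Novaga \cite{CN} to build
self-shrinkers of the fractional mean curvature flow. More recently, Julin and
Palatucci \cite{JP} used radial maximizers with a bounded number of spheres in
their counterexample to the fractional Michael--Simon inequality. In \cite{GNT},
Gambicchia, Novaga and Talluri prove that an infinite family of concentric
spheres can be an $s$-minimal surface. They maximize the fractional perimeter
among radial sets with a prescribed number of spheres, and then send this number
to infinity. The hard part is to prevent the spheres from accumulating. In
\cite[Sections 4 and 5]{GNT} this is deduced from the Euler--Lagrange equations,
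by means of hypergeometric expansions of the kernel, a comparison of adjacent
gaps, a discrete balance law with correctors, and a count of transitions between
scales.

The purpose of this paper is to show that this analysis can be avoided. We leave
the number of spheres free and charge a unit cost for each of them. A maximizer
can then be compared with configurations having fewer or more spheres, and two
such comparisons give all the estimates that are needed.

\subsection{Notation and main result}
Let $n\ge2$ and $0<s<1$. We write $B_r(x)$ for the open ball with center $x$ and
radius $r$, with $B_r:=B_r(0)$ and $B_0=\emptyset$. For a measurable set
$E\subset\R^n$ we put $u_E:=\one_{E^c}-\one_E$. Its fractional perimeter, and its
fractional mean curvature at a point $x$ near which $\partial E$ is smooth, are
\[
 P_s(E):=\int_E\int_{E^c}\frac{\dd y\dd x}{|x-y|^{n+s}},
 \qquad
 H_s(x,E):=\lim_{\varepsilon\to0^+}\int_{\R^n\setminus B_\varepsilon(x)}
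 \frac{u_E(y)}{|x-y|^{n+s}}\dd y .
\]
The letters $c$ and $C$ stand for positive constants depending only on $n$ and
$s$, not necessarily the same at each occurrence. Finally, we set
\[
 \beta:=\frac{n-s}{1-s}>1 .
\]

We prove the following statement. Its first part is \cite[Theorem 1.1]{GNT},
while the estimate \eqref{eq:growth} appears to be new.

\begin{theorem}\label{thm:main}
One can find radii $1=\rho_1<\rho_2<\cdots$, with $\rho_i\to+\infty$, for which
\begin{equation}\label{eq:Einfty}
 E_\infty:=\bigcup_{j=1}^\infty\bigl(B_{\rho_{2j}}\setminus B_{\rho_{2j-1}}\bigr)
\end{equation}
is a set of locally finite fractional perimeter, its boundary is a smooth,
properly embedded, disconnected and rotationally symmetric hypersurface, and
\[
 H_s(x,E_\infty)=0\qquad\text{for all }x\in\partial E_\infty .
\]
In addition, for all $i\ge1$,
\begin{equation}\label{eq:growth}
 c\le\rho_{i+1}^\beta-\rho_i^\beta\le C,
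 \qquad\text{and so}\qquad
 c\,i^{1/\beta}\le\rho_i\le C\,i^{1/\beta}.
\end{equation}
\end{theorem}

Given $R>0$, a \emph{configuration in $B_R$} is a list
$\mathbf r=(r_1,\dots,r_M)$, of any length $M\ge0$, such that
$0\le r_1\le\dots\le r_M\le R$. We always put $r_0:=0$ and $r_{M+1}:=R$. Denoting
by $\sd$ the symmetric difference, we define
\[
 E(\mathbf r):=B_{r_1}\sd\cdots\sd B_{r_M},
 \qquad
 \F(\mathbf r):=P_s(E(\mathbf r))-M .
\]
For the empty list, $E(\mathbf r)=\emptyset$ and $\F(\mathbf r)=0$.
Theorem~\ref{thm:main} will be obtained by letting $R\to+\infty$ in the next two
results.

\begin{theorem}\label{thm:existence}
For each $R>0$, the functional $\F$ attains its maximum among configurations in
$B_R$.
\end{theorem}

\begin{theorem}\label{thm:finite}
If $\mathbf r=(r_1,\dots,r_M)$ maximizes $\F$ among configurations in $B_R$,
then, with constants independent of $R$,
\begin{enumerate}[label=(\roman*)]
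\item $r_i^\beta-r_{i-1}^\beta\ge c$ for $1\le i\le M$;
\item $r_i^\beta-r_{i-1}^\beta\le C$ for $1\le i\le M+1$;
\item $H_s(\,\cdot\,,E(\mathbf r))=0$ on $\partial B_{r_i}$ for $1\le i\le M-1$.
\end{enumerate}
\end{theorem}

The idea of taking a limit of finite radial maximizers is that of \cite{GNT}. The
elementary facts of Section~\ref{sec:preliminary} and the continuity estimate of
Section~\ref{sec:existence} also appear there in essentially the same form. The
insertion of a thin shell is used in \cite[Theorem 3.4]{GNT} to rule out
coinciding radii, and Lemma~\ref{lem:insert} below is a quantitative version of
that step. Obtaining separation and covering estimates by deleting and adding
points is familiar from optimal quantization, see for instance \cite{Gru}. What
we add is the penalized problem, together with the observation that these
comparisons control every gap.

No result of \cite{GNT} is assumed, and the only external ingredient is the first
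variation formula for $P_s$. We point out that the auxiliary estimates in
\cite[Theorem 1.3]{GNT} hold for all solutions of the finite Euler--Lagrange
system, whereas ours concern maximizers. We neither need nor recover that
statement.

\subsection{Plan of the paper}
Section~\ref{sec:preliminary} contains three basic facts on the fractional
perimeter. Theorem~\ref{thm:existence} is proved in Section~\ref{sec:existence}
and Theorem~\ref{thm:finite} in Section~\ref{sec:properties}. In
Section~\ref{sec:limit} we let $R\to+\infty$ and obtain Theorem~\ref{thm:main}.

\section{Setting and preliminary results}\label{sec:preliminary}

We first specify the meaning of locally finite perimeter, as in \cite{CRS}.

\begin{definition}
Let $L(A,B):=\int_A\int_B|x-y|^{-n-s}\dd y\dd x$. A measurable set $E$ has
\emph{locally finite fractional perimeter} if
\[
 P_s(E,\Omega):=L(E\cap\Omega,E^c)+L(E\setminus\Omega,E^c\cap\Omega)
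\]
is finite for every ball $\Omega$ centered at the origin.
\end{definition}

Writing $\omega$ for the area of the unit sphere, polar coordinates give
\begin{equation}\label{eq:tail}
 \int_{\R^n\setminus B_d(x)}\frac{\dd y}{|x-y|^{n+s}}=\frac{\omega}{s}\,d^{-s}
 \qquad\text{for all }d>0 .
\end{equation}
The first lemma describes the effect of exchanging $E$ and $E^c$ inside a set
$A$.

\begin{lemma}\label{lem:flip}
If $P_s(E)$ and $P_s(A)$ are finite, then
\begin{equation}\label{eq:flip}
 P_s(E\sd A)-P_s(E)=\int_A\int_{A^c}\frac{u_E(x)u_E(y)}{|x-y|^{n+s}}\dd y\dd x .
\end{equation}
In particular,
\begin{equation}\label{eq:triangle}
 |P_s(E\sd A)-P_s(E)|\le P_s(A).
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
 P_s(E)=\frac14\int_{\R^n}\int_{\R^n}\frac{1-u_E(x)u_E(y)}{|x-y|^{n+s}}\dd y\dd x .
\]
Since $u_{E\sd A}=u_Eu_A$, replacing $E$ by $E\sd A$ changes the numerator only
when exactly one of $x,y$ belongs to $A$, and in that case it adds
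$2u_E(x)u_E(y)$. This gives \eqref{eq:flip}, and \eqref{eq:triangle} follows
because $|u_E|=1$.
\end{proof}

\begin{lemma}\label{lem:shell}
For $0\le a\le b$ we have $P_s(B_b\setminus B_a)\le C\,b^{n-1}(b-a)^{1-s}$.
\end{lemma}

\begin{proof}
If $a<|x|=t<b$, the ball with center $x$ and radius $\min\{t-a,b-t\}$ lies in
$B_b\setminus B_a$. Hence, by \eqref{eq:tail},
\[
 P_s(B_b\setminus B_a)\le\frac{\omega^2}{s}\int_a^b t^{n-1}\min\{t-a,b-t\}^{-s}\dd t
 \le C\,b^{n-1}(b-a)^{1-s}.\qedhere
\]
\end{proof}

Lastly, we recall the first variation formula.

\begin{theorem}[{\cite[Theorem 6.1]{FFMMM}}]\label{thm:variation}
Let $E\subset\R^n$ be a bounded open set with smooth boundary and outer unit
normal $\nu$, and let $\Phi_t$ be the flow of a field
$X\in C_c^\infty(\R^n;\R^n)$. Then
\[
 \frac{d}{dt}\Big|_{t=0}P_s(\Phi_t(E))
 =\int_{\partial E}H_s(x,E)\,X(x)\cdot\nu(x)\dd\mathcal H^{n-1}(x).
\]
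\end{theorem}

\section{Existence of penalized radial maximizers}\label{sec:existence}

Given a configuration $\mathbf r$ in $B_R$, consider the disjoint shells
\[
 A_i:=B_{r_i}\setminus B_{r_{i-1}},\qquad 1\le i\le M+1 .
\]
The set $E(\mathbf r)$ is the union of those $A_i$ for which $M-i$ is even.

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
By \eqref{eq:triangle}, Lemma~\ref{lem:shell} and H\"older's inequality,
\[
 P_s(E(\mathbf r))\le\sum_{i=1}^MP_s(A_i)
 \le CR^{n-1}\sum_{i=1}^M(r_i-r_{i-1})^{1-s}\le CR^{n-s}M^s .
\]
As $s<1$, we get $\F(\mathbf r)<0$ whenever $M$ is large in terms of $n,s,R$.
Since $\F$ vanishes on the empty list, only finitely many lengths $M$ need to be
considered. The configurations of a given length form a compact subset of $\R^M$.
On this set $\F$ is continuous, because \eqref{eq:triangle} and
Lemma~\ref{lem:shell} give
\[
 |\F(\mathbf r)-\F(\mathbf q)|\le\sum_{i=1}^MP_s(B_{r_i}\sd B_{q_i})
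 \le CR^{n-1}\sum_{i=1}^M|r_i-q_i|^{1-s}.
\]
The maximum is therefore attained.
\end{proof}

\section{Properties of the maximizers}\label{sec:properties}

In this section $\mathbf r=(r_1,\dots,r_M)$ is a maximizer of $\F$ in $B_R$ and
$E:=E(\mathbf r)$. We start with the lower bound for the gaps, which is obtained
by deleting a shell.

\begin{lemma}\label{lem:delete}
For $1\le i\le M$ we have $r_i^{n-1}(r_i-r_{i-1})^{1-s}\ge c$.
\end{lemma}

\begin{proof}
Let $\mathbf q$ be the list obtained from $\mathbf r$ by deleting $r_{i-1}$ and
$r_i$ if $i\ge2$, and by deleting only $r_1$ if $i=1$. In both cases $\mathbf q$
is shorter than $\mathbf r$ and $E(\mathbf q)=E\sd A_i$. By maximality and
\eqref{eq:triangle},
\[
 0\ge\F(\mathbf q)-\F(\mathbf r)\ge1-P_s(A_i).
\]
Thus $P_s(A_i)\ge1$, and the claim follows from Lemma~\ref{lem:shell}.
\end{proof}

For the upper bound, we insert a shell in the middle of a gap.

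\begin{lemma}\label{lem:insert}
For $1\le i\le M+1$ we have $r_i^{n-1}(r_i-r_{i-1})^{1-s}\le C$.
\end{lemma}

\begin{proof}
We may assume that $g:=r_i-r_{i-1}>0$. Let $t:=(r_{i-1}+r_i)/2$, let
$\varepsilon\in(0,1/4]$ be a number to be chosen, and set
$A:=B_{t+\varepsilon g}\setminus B_t$. Adding the radii $t$ and $t+\varepsilon g$
to $\mathbf r$ gives a configuration in $B_R$ of length $M+2$, whose associated
set is $E\sd A$. Hence, by maximality,
\begin{equation}\label{eq:gain}
 P_s(E\sd A)-P_s(E)\le2 .
\end{equation}

We now bound the same difference from below. Fix $x\in A$. The ball $B_{g/4}(x)$
is contained in $A_i$, where $u_E$ is constant, so that
\[
 u_E(x)u_E(y)\ge1-2\cdot\one_{\R^n\setminus B_{g/4}(x)}(y)
 \qquad\text{for all }y\in\R^n .
\]
Moreover, the ball with radius $\varepsilon g$ and center
$x+2\varepsilon g\,x/|x|$ is contained in $A^c\cap B_{3\varepsilon g}(x)$. These
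two facts and \eqref{eq:tail} yield
\[
 \int_{A^c}\frac{u_E(x)u_E(y)}{|x-y|^{n+s}}\dd y
 \ge\frac{|B_1|(\varepsilon g)^n}{(3\varepsilon g)^{n+s}}
   -\frac{2\omega}{s}\Bigl(\frac g4\Bigr)^{-s}
 =\Bigl(\frac{|B_1|}{3^{n+s}\varepsilon^s}-\frac{2\cdot4^s\omega}{s}\Bigr)g^{-s}.
\]
Choose $\varepsilon=\varepsilon(n,s)$ so small that the last bracket is at least
$1$. Integrating over $x\in A$, and using \eqref{eq:flip} and $t\ge r_i/2$, we
obtain
\[
 P_s(E\sd A)-P_s(E)\ge|A|\,g^{-s}
 \ge\omega\varepsilon\Bigl(\frac{r_i}{2}\Bigr)^{n-1}g^{1-s}.
\]
Together with \eqref{eq:gain}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
For $0\le a\le b$ we have
\[
 b^{\beta-1}(b-a)\le b^\beta-a^\beta\le\beta\,b^{\beta-1}(b-a),
 \qquad
 \bigl(b^{\beta-1}(b-a)\bigr)^{1-s}=b^{n-1}(b-a)^{1-s}.
\]
So (i) and (ii) follow from Lemmas~\ref{lem:delete} and~\ref{lem:insert}.

By (i) we have $0<r_1<\dots<r_M$. Hence, up to a null set, $E$ is a bounded open
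set whose boundary is the union of the spheres $\partial B_{r_i}$, $1\le i\le M$.
Fix $1\le i\le M-1$ and take $X(x)=\varphi(|x|)\,x/|x|$, where $\varphi$ is
smooth, compactly supported in $(r_{i-1},r_{i+1})$ and equal to $1$ near $r_i$.
For small $|t|$, the flow of $X$ replaces $r_i$ by $r_i+t$ and fixes the other
radii. This produces a configuration in $B_R$ of the same length, so
$P_s(\Phi_t(E))$ has a local maximum at $t=0$. By Theorem~\ref{thm:variation},
the integral of $H_s(\,\cdot\,,E)$ over $\partial B_{r_i}$ vanishes. Since
$H_s(\,\cdot\,,E)$ is constant on this sphere by symmetry, (iii) follows.
\end{proof}

\section{The limit set}\label{sec:limit}

It remains to let $R\to+\infty$. For each integer $k\ge1$, let
$\mathbf r^{(k)}=(r_1^{(k)},\dots,r_{M_k}^{(k)})$ be a maximizer of $\F$ in $B_k$,
as given by Theorem~\ref{thm:existence}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
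Summing the inequalities in Theorem~\ref{thm:finite}\,(ii) gives
$k^\beta\le C(M_k+1)$, so $M_k\to+\infty$. By (i) and (ii), we also have
$c\,i\le(r_i^{(k)})^\beta\le C\,i$ for $1\le i\le M_k$. Hence, along a diagonal
subsequence, $r_i^{(k)}$ has a positive and finite limit $\bar r_i$ for every
$i\ge1$. We define
\[
 \rho_0:=0,\qquad \rho_i:=\bar r_i/\bar r_1\quad\text{for }i\ge1 .
\]
Since $c\le\bar r_1^{\,\beta}\le C$, passing to the limit in (i) and (ii) gives
\eqref{eq:growth}. In particular, $1=\rho_1<\rho_2<\cdots$ and
$\rho_i\to+\infty$.

Let $E_\infty$ be as in \eqref{eq:Einfty}. Its boundary is the locally finite
union of the disjoint spheres $\partial B_{\rho_i}$, $i\ge1$, so it is smooth,
properly embedded, disconnected and rotationally symmetric. If $\Omega$ is a ball
centered at the origin, then $E_\infty\cap\Omega$ is a finite union of shells,
and Lemma~\ref{lem:shell} gives
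\[
 P_s(E_\infty,\Omega)\le P_s(E_\infty\cap\Omega)+P_s(\Omega)<+\infty .
\]

We finally prove that the curvature vanishes. Let $E_k$ be the one of the two
sets $E(\mathbf r^{(k)})$ and $E(\mathbf r^{(k)})^c$ that does not contain the
origin. Taking the complement only changes the sign of $H_s$, so
Theorem~\ref{thm:finite}\,(iii) holds for $E_k$. Fix $i\ge1$ and, for $k$ so large
that $M_k>i$, set
\[
 v_k(y):=u_{E_k}\bigl(r_i^{(k)}y\bigr),\qquad v(y):=u_{E_\infty}(\rho_iy).
\]
Explicitly,
\begin{align*}
 v_k(y)&=(-1)^j&&\text{if }\ r_j^{(k)}/r_i^{(k)}\le|y|<r_{j+1}^{(k)}/r_i^{(k)},
 \quad 0\le j<M_k,\\
 v(y)&=(-1)^j&&\text{if }\ \rho_j/\rho_i\le|y|<\rho_{j+1}/\rho_i,\quad j\ge0 .
\end{align*}
Since $r_j^{(k)}/r_i^{(k)}\to\rho_j/\rho_i$ for each $j$, and since
$\rho_j\to+\infty$, we have $v_k\to v$ almost everywhere. Moreover, the $i$-th
jump of both functions occurs exactly at $|y|=1$. Therefore, if $\delta>0$
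satisfies $\rho_{i-1}/\rho_i<1-\delta$ and $1+\delta<\rho_{i+1}/\rho_i$, then
$v_k=v$ on $B_\delta(e_1)$ for all large $k$. For such $k$, a change of variables
in the definition of $H_s$ gives
\[
 \rho_i^s\,H_s(\rho_ie_1,E_\infty)
 =\bigl(r_i^{(k)}\bigr)^sH_s\bigl(r_i^{(k)}e_1,E_k\bigr)
 +\int_{\R^n\setminus B_\delta(e_1)}\frac{v(y)-v_k(y)}{|e_1-y|^{n+s}}\dd y .
\]
The first term on the right is zero by Theorem~\ref{thm:finite}\,(iii). The
second one tends to zero as $k\to+\infty$ by dominated convergence, because
$|v-v_k|\le2$ and the kernel is integrable outside $B_\delta(e_1)$. Hence
$H_s(\rho_ie_1,E_\infty)=0$. As $i$ is arbitrary and $E_\infty$ is radial, the
curvature vanishes on the whole of $\partial E_\infty$.
\end{proof}

\end{document}
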